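# Certified computation of geometric entanglement for two-dimensional tensor network states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric entanglement per lattice site of an infinite projected entangled pair state (iPEPS) is usually estimated by a local search over product states with a small unit cell, without an error bound. We give a deterministic algorithm that accounts for all product states and returns the thermodynamic limit within a guaranteed error $\epsilon$. It applies to every normal iPEPS, assumes no gap or decay of correlations, and runs in time $\exp O(\epsilon^{-2}\log(1/\epsilon))$. Under the exponential time hypothesis, the exponent 2 is optimal for spin-1/2 iPEPS with arbitrary unit cells and polynomially bounded condition number. For mirror-symmetric tensors we prove that the two-site ansatz is exact, and the time drops to $\exp O(1/\epsilon)$. Without this symmetry every finite unit cell can fail, and for unrestricted tensors the quantity is uncomputable.

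***Introduction.*** The geometric entanglement measures how small the overlap of a state with every product state is [1]. Its density is a standard probe of quantum phase transitions [2]. Computing it is a nonconvex optimization in which the number of variables grows with the number of sites $N$. Convergent hierarchies exist for general states [3], but they work in spaces of dimension exponential in $N$. The algorithm of Bakshi et al. [4] finds the best fidelity up to an additive error. This does not determine the density, since the fidelity is typically exponentially small.

Tensor networks give access to large systems, but the global optimization has remained uncontrolled. In one dimension, Orús and Wei [5] obtained bounds by assuming a uniform closest product state. In two dimensions, Wang, Shi, Li and Zhou [6] combined an approximate iPEPS contraction with gradient ascent over two-site periodic product states. This method was developed further in [7], and site-by-site searches are used for finite PEPS [8]. To our knowledge, none of the two-dimensional methods bounds the error caused by the ansatz, by local maxima or by the contraction. Even local observables are hard to evaluate in injective PEPS [9].

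Here we control all three errors and determine the cost of doing so. Theorem 1 proves that the density exists for every normal iPEPS and computes it with a two-sided guarantee. Theorem 2 gives a faster algorithm under mirror symmetry and justifies the ansatz of [6] in that case. Theorems 4 and 5 show what cannot be improved.

Several ingredients are borrowed. Cutting a planar system into cells is the usual route to approximation schemes for energies [10], and inverting injective blocks is standard for PEPS [11]. Theorem 2 adapts chessboard estimates [12] and bounds for symmetric transfer matrices [13]. Tilings were used to prove undecidability for PEPS in [14]. Our lower bound follows the strategy of Marx [15], uses a square-root communication pattern in the spirit of [16], and obtains injectivity by a small perturbation, as in [17].

***The geometric entanglement per lattice site.*** Each site carries $\mathbb C^q$ with $q\ge2$. A product state is a tensor product of unit vectors, one for each site. Logarithms are to base two.

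We need the definition for regions with open bonds. Let $X\neq0$ be a linear map from an auxiliary space to the Hilbert space of $n$ sites, with Frobenius norm $\|X\|_2$. Put

$$\mu(X)=\max_{\phi\ \rm product}\|\phi^\dagger X\|,\qquad E(X)=2\log\frac{\|X\|_2}{\mu(X)}.\tag{1}$$

When $X$ is a vector $\psi$, this is the geometric entanglement $-\log\Lambda_{\max}^2$ of the normalized state. Summing over a product basis gives $\mu^2\ge q^{-n}\|X\|_2^2$, so $0\le E(X)\le n\log q$. For states $\psi_L$ on $L\times L$ sites, the density is $\mathcal E_\infty=\lim E(\psi_L)/L^2$.

For $0<\eta\le1/2$, let $K=\lceil\sqrt{2q}/\eta\rceil$. Let $\mathcal N_\eta$ consist of the normalizations of the nonzero vectors in $\mathbb C^q$ whose real and imaginary parts are integers in $[-K,K]$. This set is closed under complex conjugation and has at most $(2K+1)^{2q}$ elements. Rounding $Ku$ shows that it comes within distance $\eta$ of every unit vector $u$.

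**Lemma 1.** Restricting every factor of $\phi$ in (1) to $\mathcal N_\eta$ increases $E(X)$ by at most $4n\eta$.

*Proof.* With the other factors fixed, $\|\phi^\dagger X\|$ is a seminorm $f(u)$ of one factor $u$. If $u$ maximizes $f$ on the unit sphere and $\|u-u'\|\le\eta$, then $f(u')\ge(1-\eta)f(u)$. Replace the factors one at a time and use $-\log(1-\eta)\le2\eta$. ∎

***The infinite projected entangled pair states.*** Each site has a tensor $A^s_{lrud}$, with physical index $s$ and four bonds of dimension at most $D$. Contracting the bonds inside a region $R$ gives a map $\Psi_R$ from the outgoing bonds to the physical space of $R$. The state $\psi_L$ is the image of a nonzero boundary vector $b$ under the map of the $L\times L$ square. The torus is a special choice of $b$. An iPEPS has periodically repeated tensors. In running-time bounds, the entries have rational real and imaginary parts.

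We call a PEPS *$(k,\kappa)$-normal* if the lattice is divided into $k\times k$ blocks whose maps are injective with condition number at most $\kappa$. The condition number is the ratio of the largest to the smallest singular value. We then take $L$ and the period $p$ of the tensors to be multiples of $k$.

Normality is generic [11,18]. We check this for the ansatz of [6], which has tensors $A$ and $B$ on the two sublattices. Injectivity of a block is the nonvanishing of some minor, so one example implies it for almost every pair $(A,B)$.

Let $C^0=\mathrm{diag}(1,\dots,D)$, let $C^1$ be the all-ones matrix, and let the other $C^s$ vanish. Take $A^s_{lrud}=C^s_{lr}\delta_{ud}$ and $B^s_{lrud}=\delta_{lr}C^s_{ud}$. A block of side $k=4D-2$ factorizes into rows and columns, each carrying a product of $2D-1$ matrices. For $0\le a,a'<D$, the product $(C^0)^a(C^1)^{2D-1-a-a'}(C^0)^{a'}$ is proportional to the matrix $(i^aj^{a'})_{ij}$. These matrices span all $D\times D$ matrices by the Vandermonde determinant, so the block is injective.

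We shall also use the following fact [19]. If no tensor is contracted with itself, then

$$\Big\|\text{contraction of the tensors }t_v\Big\|_2\le\prod_v\|t_v\|_2.\tag{2}$$

It follows by merging two tensors at a time and applying Cauchy–Schwarz.

***Certified computation of the geometric entanglement in the iPEPS representation.*** An additive approximation to the state says little about an exponentially small overlap. We therefore use a multiplicative comparison.

**Lemma 2.** Consider a $(k,\kappa)$-normal PEPS $\psi$ with any boundary vector. Let $W$ be a set of blocks, called the wall, that contains every block on the border. Let $R_1,R_2,\dots$ be the connected components of the remaining sites. Then

$$-2|W|\log\kappa\;\le\;E(\psi)-\sum_jE(\Psi_{R_j})\;\le\;|W|\,(2\log\kappa+k^2\log q).\tag{3}$$

*Proof.* Rescale each block map so that its singular values lie in $[\kappa^{-1},1]$. Let $P$ be the tensor product of the maps of the wall blocks. Its singular values lie in $[\kappa^{-|W|},1]$.

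Every leg of a wall block leads to some $R_j$, to another wall block, or to the boundary. Hence

$$\psi=(P\otimes 1)\chi,\qquad \chi=\Omega\otimes\bigotimes_j\Psi_{R_j}.$$

Here $\Psi_{R_j}$ is read as a vector on its physical sites and outgoing bonds. It is nonzero because its blocks are injective. The vector $\Omega$ is the product of $b$ and of $\sum_i|ii\rangle$ for each bond between wall blocks. Put

$$Z=\|\Omega\|^2\prod_j\|\Psi_{R_j}\|_2^2,\qquad M=\|\Omega\|^2\prod_j\mu(\Psi_{R_j})^2.$$

Since $\|\chi\|^2=Z$,

$$\kappa^{-2|W|}Z\le\|\psi\|^2\le Z.$$

For a product state $\phi'$ outside the wall, let $\chi'=\langle\phi'|\chi\rangle$. The maximum of $\|\chi'\|^2$ is $M$. Every completion of $\phi'$ on the wall has overlap at most $\|P\chi'\|\le\sqrt M$ with $\psi$.

Conversely, the best $\phi'$ gives $\|P\chi'\|^2\ge\kappa^{-2|W|}M$. One of the $q^{k^2|W|}$ basis states of the wall carries at least the average share of this weight. Therefore

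$$q^{-k^2|W|}\kappa^{-2|W|}M\le\mu(\psi)^2\le M.$$

Dividing the two estimates gives (3), since $\log(Z/M)=\sum_jE(\Psi_{R_j})$. ∎

Fix $\ell\ge2$ and remove the rows and columns of blocks whose index is a multiple of $\ell$. This leaves squares $R$ of side $k(\ell-1)$. Let $e_\ell$ be the average of $E(\Psi_R)/(k\ell)^2$ over these squares. By periodicity it is an average of $(p/k)^2$ terms. For the two-tensor ansatz with $k$ even, it is a single term. Put $c=\log q+2k^{-2}\log\kappa$.

**Theorem 1.** For every $(k,\kappa)$-normal iPEPS, $\mathcal E_\infty$ exists and is independent of the boundary vectors. For every $\ell\ge2$,

$$e_\ell-\frac{4\log\kappa}{k^2\ell}\;\le\;\mathcal E_\infty\;\le\;e_\ell+\frac{2c}{\ell}.\tag{4}$$

For $0<\epsilon<1$, a deterministic algorithm finds $\mathcal E_\infty$ within $\epsilon$. Its running time is a polynomial in the input size times

$$\exp O\!\left[\Big(\frac{kc}{\epsilon}\Big)^{2}q\log\frac q\epsilon+\frac{kc}{\epsilon}\log D\right].\tag{5}$$

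The same bound holds for computing $E(\psi_L)/L^2$ of a finite normal PEPS with arbitrary site-dependent tensors, provided $L\ge2k\lceil8c/\epsilon\rceil$.

*Proof.* On the $L\times L$ square, number the rows and columns of blocks from zero. Let $W$ consist of the removed rows and columns together with the last row and column. Then

$$\frac{|W|}{L^2}\le\frac2{k^2}\Big(\frac1\ell+\frac{2k}L\Big).\tag{6}$$

For periodic tensors, $L^{-2}\sum_jE(\Psi_{R_j})\to e_\ell$. Indeed, incomplete periods at the edge contain $O(L)$ sites, and each site contributes at most $\log q$. By (3), every limit point of $E(\psi_L)/L^2$ lies in the interval (4), whatever the boundary vectors. The length of this interval tends to zero as $\ell\to\infty$. So the limit exists and is independent of the boundary vectors.

The algorithm takes $\ell=\lceil8c/\epsilon\rceil$ and $\eta=\epsilon/16$. For each required square $R$ it computes $\|\Psi_R\|_2^2$. It also computes $\|\phi^\dagger\Psi_R\|^2$ for every $\phi$ with factors in $\mathcal N_\eta$, and keeps the largest value.

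Each of these numbers is rational and is given by a two-layer network of width less than $k\ell$. Exact contraction takes $D^{O(k\ell)}$ arithmetic operations, up to polynomial factors, on numbers of polynomial length. There are at most $(2K+1)^{2q(k\ell)^2}$ choices of $\phi$, which gives (5).

The wall contributes an error of at most $\epsilon/4$ per site, and so does Lemma 1. On a finite lattice, the second term in (6) adds at most $\epsilon/4$. The remainder covers the rounding of logarithms. ∎

A symmetry allows a much smaller search. Call an iPEPS *mirror symmetric* if it is generated from one tensor $A\ne0$ by reflection and complex conjugation. That is, the horizontal neighbors of $A^s_{lrud}$ are $\overline{A^s_{rlud}}$, its vertical neighbors are $\overline{A^s_{lrdu}}$, and its diagonal neighbors are $A^s_{rldu}$. A uniform real tensor that is invariant under both reflections is an example. Normality is not required.

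**Theorem 2.** Let $\psi_L$ be a mirror-symmetric iPEPS on a torus of even side. Some closest product state equals a vector $u$ on one sublattice and $\bar u$ on the other. For even $L\ge\ell\ge2$,

$$\left|\frac{E(\psi_L)}{L^2}-\frac{E(\psi_\ell)}{\ell^2}\right|\le\frac{4\log D}{\ell}.\tag{7}$$

For fixed $q$ and $D$, $\mathcal E_\infty$ can be computed within $\epsilon$ in time $\exp O(1/\epsilon)$.

*Proof.* The overlap with a product state is a trace $\mathrm{Tr}(T_1\cdots T_L)$ of row transfer matrices. Hölder's inequality for Schatten norms gives

$$|\mathrm{Tr}(T_1\cdots T_L)|\le\prod_j\|T_j\|_L\le\max_j\mathrm{Tr}\,(T_jT_j^\dagger)^{L/2}.$$

By mirror symmetry, the last trace is the overlap with the product state that alternates row $j$ and its complex conjugate. Repeating the argument for columns produces a two-sublattice state with no smaller overlap. This proves the first claim. It also holds for the search restricted to $\mathcal N_\eta$, because that set is closed under conjugation.

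Now let $a_{lrud}$ be a tensor without a physical index and with bond dimension at most $\Delta$. Let $Z_a(m,n)$ be its mirror-symmetric network on an $m\times n$ torus, with $m,n$ even, and put $z_a=Z_a^{1/mn}$. We have $Z_a(m,n)=\|T\|_n^n$ for a matrix $T$ of size at most $\Delta^m$. Comparing Schatten norms gives, for even $n'\ge n$,

$$z_a(m,n')\le z_a(m,n)\le\Delta^{1/n}z_a(m,n').$$

The same holds in the other direction, so

$$z_a(L,L)\le z_a(\ell,\ell)\le\Delta^{2/\ell}z_a(L,L).\tag{8}$$

Also, $Z_a(2,2)$ is the fourth power of the Schatten 4-norm of $a$, viewed as a matrix from $(l,r)$ to $(u,d)$. Hence all these numbers are positive if $a\ne0$.

The squared norm of $\psi_L$ is the network of $a_0=\sum_sA^s\otimes\overline{A^s}\neq0$, with $\Delta=D^2$. The two-sublattice overlap is the network of $a(u)=\sum_s\bar u_sA^s$, with $\Delta=D$. Thus

$$E(\psi_L)/L^2=\log z_{a_0}(L,L)-2\log\max_u z_{a(u)}(L,L).$$

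When $L$ is replaced by $\ell$, (8) shows that each of the two logarithmic terms increases by an amount in $[0,4\ell^{-1}\log D]$. This proves (7) and the existence of the limit.

For the algorithm, take $\ell=O(1/\epsilon)$ and $\eta=\epsilon/16$, and try every $u\in\mathcal N_\eta$. This needs polynomially many exact contractions, each of cost $D^{O(\ell)}$. ∎

***The models.*** We consider three families. The first connects to the simulations of [6], and the other two show the limits of any method.

*(i) Imaginary-time states.* For a nearest-neighbor Hamiltonian, such as the transverse Ising or XYX model, the Trotterized state before truncation is obtained from a product state by $t$ layers of gates. Each layer consists of disjoint invertible nearest-neighbor gates. Let $g$ bound their condition numbers.

*(ii) Tiling states.* Given a weight $w\ge0$ on $\{1,\dots,D\}^4$, take $q=D^4$ and

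$$A^s_{lrud}=w(s)\,\delta_{s,(l,r,u,d)}.\tag{9}$$

A set of Wang tiles is a subset $\mathcal T\subset\{1,\dots,D\}^4$. A tiling is a coloring of the bonds in which every site sees a member of $\mathcal T$.

*(iii) Formula states.* The exponential time hypothesis (ETH) says that 3-SAT requires time exponential in the number of variables. We use a standard consequence of sparsification [20], Dinur's PCP theorem of nearly linear length [21], and the reduction to bounded occurrence [22].

> There are constants $B$ and $\gamma>0$ with the following property. Consider 3-CNF formulas with $n$ clauses in which each variable occurs at most $B$ times. Under ETH, for no $\alpha>0$ can an algorithm running in time $\exp O(n^{1-\alpha})$ distinguish satisfiable formulas from those in which every assignment violates at least $\gamma n$ clauses.

We encode such a formula in three steps.

*Step 1: an array of tests.* Put $m=\lceil\sqrt n\rceil$. Distribute the variables among at most $3m$ rows, with at most $m$ in each row. A clause shares a row with at most $3Bm$ other clauses. So we can greedily color the clauses with $3Bm+1$ colors such that clauses sharing a row have different colors. Let $Q=\Theta(\sqrt n)$ be the least power of two exceeding $3Bm$.

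In a $Q\times Q$ array, cell $(i,j)$ stores a separate bit for each occurrence of a variable of row $i$ in a clause of color $j$. There are at most three such bits. Each row has one test per variable, which checks that its copies agree. Each column has one test per clause of its color, which checks that the copies satisfy the clause. Each line, meaning a row or a column, has at most $Q$ tests. Pad it to exactly $Q$ with tests that always pass.

Let $v_\lambda(x)$ be the fraction of tests in line $\lambda$ that the stored bits $x$ fail. If $x$ fails $f$ tests in total, reading each variable from its first copy violates at most $Bf$ clauses. In the unsatisfiable case we therefore have, for a constant $\gamma'>0$,

$$\sum_\lambda v_\lambda(x)\ge\frac{\gamma n}{BQ}\ge\gamma'Q\qquad\text{for all }x.\tag{10}$$

*Step 2: a circuit.* Each line independently draws a uniform test number of $\log Q$ bits. It passes this number through its cells, together with two status bits. In a row, the status bits record whether a copy equal to 0, and a copy equal to 1, of the chosen variable has been seen. In a column, they record whether a literal, and a true literal, of the chosen clause has been seen. A final gate accepts if the test passes.

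Each cell compares the number with at most three fixed numbers per line, which takes $O(\log Q)$ gates. The row circuit never reads the column messages, and conversely. By reserving separate tracks for each wire, we draw a cell on a square grid of side $O(\log Q)$, with at most one wire per bond and with crossings at nodes. The whole circuit occupies $S\times S$ nodes, where $Q\le S=O(Q\log Q)$. Bonds with a wire have dimension two, and all others have dimension one.

*Step 3: tensors.* At node $v$, let $G_v^0$ be the transition matrix of its gate, wire piece, crossing or random bit, and let $G_v^1=0$. For a final gate, $G_v^0$ is the indicator of acceptance, and for an empty node it is 1.

The exception is a stored bit, which occupies two adjacent nodes. The first emits a bit and the second forwards it. At both nodes, $G_v^x$ is the indicator that the attached wires carry $x$.

Give each node five qubits and the map

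$$\Psi_v=\sum_{x=0,1}|0,x000\rangle\,G_v^x+\delta\sum_{l,r,u,d}|1,lrud\rangle\langle lrud|,\qquad\delta=S^{-2}.\tag{11}$$

Here $G_v^x$ is read as a linear form on the four bonds. The singular values of $\Psi_v$ lie in $[\delta,5]$.

Finally, spread each node over a $3\times3$ block of qubits. The center holds the tensor and the first qubit. Each of its four neighbors receives one further qubit and passes on one bond, and the corners are in the state $|0\rangle$. Repeating the $3S\times3S$ unit cell, with trivial bonds between copies, gives a $(3,5S^2)$-normal iPEPS with $q=2$ and $D=4$.

***Results for the models.*** The imaginary-time states need no normality assumption.

**Proposition 3.** Divide a lattice of $N$ sites into $\ell\times\ell$ squares $R$. For a state $\psi$ of family (i), there are explicit states $\chi_R$ with

$$\frac1N\Big|E(\psi)-\sum_RE(\chi_R)\Big|\le\frac{4t(\log q+t\log g)}{\ell}.$$

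*Proof.* Call a gate late if it joins two squares or follows a late gate on one of its sites. The other gates can be applied first, and they produce a state $\chi=\bigotimes_R\chi_R$. The late gates act within the outer $t$ rings of the squares, which contain $h\le4tN/\ell$ sites. There are at most $th/2$ late gates, so their product has condition number at most $g^{th/2}$.

Regard these $h$ sites as the auxiliary space in (1), which turns $\psi$ and $\chi$ into maps $X_\psi$ and $X_\chi$. Then $|E(X_\psi)-E(X_\chi)|\le th\log g$. The basis-state argument of Lemma 2 gives $0\le E(\psi)-E(X_\psi)\le h\log q$, and likewise for $\chi$. Since $E(\chi)=\sum_RE(\chi_R)$, the claim follows. ∎

For fixed $t$ and $g$, Lemma 1 now computes the density in time $\exp O(\epsilon^{-2}\log(1/\epsilon))$ per square. This covers the untruncated states of both models in [6] at every field, including the critical one.

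The tiling states show that Theorem 2 needs its symmetry, and that Theorem 1 cannot extend to all tensors. Let $\mathcal E^{(p)}$ be the density obtained by restricting (1) to product states of period $p$. It is defined as a lower limit over tori whose side is a multiple of $2p$.

**Theorem 4.** (a) For every $\kappa>1$ there is a uniform $(1,\kappa)$-normal iPEPS with $D=4$ such that $\mathcal E^{(p)}>\mathcal E_\infty$ for every $p$.

(b) For uniform tensors with entries 0 and 1 and the all-ones boundary vector, no algorithm distinguishes $\mathcal E_\infty=0$ from $\mathcal E_\infty\ge2$.

*Proof.* (a) Jeandel and Rao [23] found a tile set $\mathcal T$ with four colors that tiles the plane but has no periodic tiling. In (9), take $w=1$ on $\mathcal T$ and $w=1/\kappa$ elsewhere.

The overlap with a product state is the contraction of the tensors $t_v(s)=w(s)\overline{\phi_v(s)}$, and $\|t_v\|_2\le1$. So $\mu(\psi_L)\le1$ by (2). Closing a square patch of a tiling into a torus spoils at most $2L$ sites, so $\mu(\psi_L)\ge\kappa^{-2L}$. Hence $\mathcal E_\infty=\lim 2L^{-2}\log\|\psi_L\|$.

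For $\phi$ of period $p$, let $\theta(\phi)$ be the minimum, over all bonds, of the Frobenius norm of the two adjacent tensors contracted along that bond. Suppose $\theta(\phi)=1$. Then every $\|t_v\|_2=1$, so $t_v$ is supported on $\mathcal T$.

Equality in Cauchy–Schwarz also forces the two tensors at each bond to factorize on that leg, with factors that are conjugate up to a scalar. Thus every $t_v$ is a product of four vectors, and the two vectors at each bond have the same support. Coloring each bond with the least element of this support gives a periodic tiling, which is impossible.

By compactness, $\theta_p=\max_\phi\theta(\phi)<1$. The translates of a minimizing bond by $2p\mathbb Z^2$ join $L^2/4p^2$ disjoint pairs of sites. Contracting these pairs first and using (2) bounds the overlap by $\theta_p^{L^2/4p^2}$. Therefore

$$\mathcal E^{(p)}\ge\mathcal E_\infty+\frac{\log(1/\theta_p)}{2p^2}.$$

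(b) Given a tile set $\mathcal T$, attach a free bit to the color on each side of each tile. Add one blank tile with a new color on all four sides, and let $w$ be the indicator of the resulting set. Then $\psi_L$ is the sum of $n_L\ge1$ basis states, one for each tiling of the square.

By (2), $1\le\mu(\psi_L)\le\|b\|=D^{2L}$. Hence $\mathcal E_\infty=\lim L^{-2}\log n_L$, and this limit exists because tiling counts are submultiplicative. If $\mathcal T$ tiles the plane, the free bits give $n_L\ge2^{2L^2}$. Otherwise, by compactness, only the blank tiling remains for large $L$. Whether $\mathcal T$ tiles the plane is undecidable [24]. ∎

The formula states give the matching lower bound.

**Theorem 5.** Assume ETH, and let $0<\alpha<1$. No algorithm finds $\mathcal E_\infty$ within $\epsilon$ in time $\exp O(\epsilon^{-2+\alpha})$ for all $(3,\kappa)$-normal iPEPS with $q=2$, $D=4$, period $O(1/\epsilon)$ and $\kappa=O(\epsilon^{-2})$.

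On this class, Theorem 1 takes time $\exp O(\epsilon^{-2}\log^3(1/\epsilon))$, so its exponent is optimal.

*Proof.* Let $\psi$ be the unnormalized state of one unit cell of family (iii). Then $\mathcal E_\infty=E(\psi)/9S^2$.

Suppose the formula is satisfiable. Choose the basis state $|0,x000\rangle$ at every node, with the satisfying values at stored bits and $x=0$ elsewhere. Its overlap is the probability that all lines accept, which is 1. So $\mu(\psi)\ge1$.

Suppose instead that (10) holds. We bound the overlap even for states that are entangled within each node. By (11), the tensor at node $v$ becomes

$$\sum_x a_v(x)\,G_v^x+\delta\,\beta_v,$$

where $\sum_x|a_v(x)|^2\le1$ and the entries of $\beta_v$ have modulus at most 1. Expand the network according to the set $F$ of nodes at which the second term is chosen, and replace every entry by its modulus. The weights are bounded as follows.

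- At a node of $F$, the tensor is entrywise at most $16\delta$ times the operation that ignores its inputs and emits uniform random bits.
- If neither node of a stored bit is in $F$, its two values have total weight $\sum_x|a_v(x)a_{v'}(x)|\le1$.
- If only the forwarding node is in $F$, the weights at the emitting node sum to at most $\sqrt2$.
- Every remaining factor $|a_v(x)|$ is at most 1 and can be dropped.

Since $16\sqrt2<23$, the term of $F$ is at most $(23\delta)^{|F|}$ times the acceptance probability of a faulty run of the circuit. In this run, the stored bits are drawn from some distribution, independently of the test numbers. The nodes of $F$ emit random bits, and final gates in $F$ accept.

Call a line clean if none of its cells contains a node of $F$. At most $2|F|$ lines are not clean. A clean line performs its test correctly, because it does not read the lines that cross it. Condition on the stored bits in cells without faults, and extend them arbitrarily to a full assignment $x$. The clean lines then accept independently, with probabilities $1-v_\lambda(x)$. By (10), the acceptance probability is at most

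$$\prod_{\lambda\ \rm clean}(1-v_\lambda(x))\le e^{-\gamma'Q+2|F|}.$$

Summing over $F$ gives

$$\mu(\psi)\le e^{-\gamma'Q}(1+23e^2\delta)^{S^2}\le e^{-\gamma'Q+170}.$$

The norm $\|\psi\|^2$ can be computed exactly in time $\exp O(S)$. Take $\epsilon=\gamma'Q/(18S^2)$. For large $Q$, the two cases then give values of

$$\mathcal E_\infty-\frac{\log\|\psi\|^2}{9S^2}=-\frac{2\log\mu(\psi)}{9S^2}$$

that are at most $0$ and at least $4\epsilon$, respectively. So an estimate within $\epsilon$ distinguishes them.

We have $S=O(1/\epsilon)$, so the period and condition number are as stated. Also $1/\epsilon=O(\sqrt n\log^2n)$. The supposed algorithm would therefore solve the gap problem in time $\exp O(n^{1-\alpha/4})$, contradicting ETH. ∎

The norm of these states, and their overlap with any given periodic product state of the same unit cell, can be contracted in time $\exp O(1/\epsilon)$. The additional power of $1/\epsilon$ in the exponent is thus due to the optimization over product states.

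***Conclusions.*** The geometric entanglement per site of every normal iPEPS is well defined and can be computed with a guaranteed error, with no restriction on the product state. This includes almost every pair of tensors in the ansatz of [6]. The two-site product ansatz used there is exact under mirror symmetry. In general it gives only an upper bound, which can remain strict for every unit cell.

The guarantees concern the state that the tensors represent, and they do not bound its distance from a true ground state. The running times are exponential in a power of $1/\epsilon$, and we make no claim of practical speed. The lower bound uses a unit cell and a condition number that grow polynomially with $1/\epsilon$. Whether the exponent 2 remains necessary when these are fixed is left open.
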